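\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fill}{Fill}

\title{Minors of Simplicial Matroids, and Torsion of Hypertrees\\ in Dense Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over any field, the $d$-faces of a simplicial complex form a matroid, whose circuits are the simple $d$-cycles and whose bases are the hypertrees. For $d=1$, Mader's theorem says that a large constant average degree forces every graphic matroid as a minor. We show that for $d\ge2$ a large constant average degree forces every matroid representable over the prime field. No other matroid can occur. Calling $f_d/f_{d-1}$ the \emph{density} of a $d$-complex, we prove the following for each fixed $d\geq 2$.
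\begin{itemize}
\item For every integer matrix $A$ there is a constant $C$, polynomial in the size of $A$, such that over every field the matroid of $A$ is a minor of the matroid of every $d$-complex of density at least $C$.
\item Every such complex has a hypertree whose table of fundamental cycles contains $A$ as a submatrix.
\item For every nontrivial finite abelian group $G$, density polynomial in $\log|G|$ forces a subcomplex $Y$ such that $G$ is a direct summand of $H_{d-1}(Y;\Z)$. Hence the number of faces needed to force a given torsion group on $n$ vertices is $\Theta(n^d)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Much of structural graph theory rests on Mader's theorem~\cite{Mader}: a graph with sufficiently many edges per vertex contains any given graph as a minor. It is the reason why every proper minor-closed class of graphs is sparse. The theorem can be read as a statement about cycles and spanning trees alone, since it describes the minors of the cycle matroid.

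Cycles and spanning trees have natural counterparts in simplicial complexes, namely simple $d$-cycles and $d$-hypertrees~\cite{Kalai}. Mathew, Newman, Rabinovich and Rajendraprasad~\cite{MNRR} proposed developing their combinatorics as a high-dimensional theory of connectivity, and studied fillings and fundamental cycles in the complete complex. This paper supplies a Mader theorem for that theory. It applies to arbitrary complexes and to all fields.

\paragraph{On the consequences of density.}
Meshulam, Newman and Rabinovich~\cite{MNR} proved that a complex of large density has a large simple cycle. As they point out, general matroid theory gives little in this setting. Over a finite field, a simple matroid with many elements per unit of rank has a large graphic minor~\cite{GW}, but that theorem says nothing over $\Q$. To force an arbitrary $\F_p$-representable minor, the growth rate theorem~\cite{GKW} requires a number of elements quadratic in the rank, and graphs show that this is necessary in general. For $d\ge 2$, even the complete $d$-complex is far below that bound. For sparse \emph{random} matrices, linearly many columns do suffice~\cite{CFP,GN}.

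A topological way to force structure is to find a homeomorphic copy of a given complex. On $n$ vertices this is possible with $n^{d+1-\lambda_d}$ faces, where $\lambda_d\ge d^{-2d^2}$~\cite{LNY}. For $d=2$ it is possible with $O(n^{8/3})$ faces~\cite{Sankar2}, and with $O(n^{5/2})$ faces for surfaces~\cite{Sankar1}. This route cannot reach constant density: every $2$-complex that contains a cycle needs $\Omega(n^{5/2})$ faces~\cite{FS}. We know of no earlier way to force a given torsion group in an arbitrary complex with fewer faces than a homeomorph requires.

The closest idea to ours is Wagner's notion of a \emph{homological minor}~\cite{Wagner}, which replaces embeddings by chain maps. He proved that random complexes of large constant density have complete homological minors. In such a minor a face is represented by a sum of many faces, so it does not directly give a minor of the matroid.

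\paragraph{Our contribution.}
Our main result, Theorem~\ref{thm:main}, states that for $d\ge2$ a large constant density forces the matroid of any given integer matrix as a minor, over every field. Boundary matrices are integer matrices, so this is the strongest conclusion possible. In particular, the quadratic growth that graphs exhibit among matroids has no analogue among simplicial matroids of dimension at least two. If a minor-closed class omits even one matroid representable over the prime field, then the $d$-complexes whose matroids belong to it have $f_d=O(f_{d-1})$.

The proof also works over $\Z/m$, and this gives control of integral homology. Kalai~\cite{Kalai} discovered that hypertrees of the complete complex can have enormous torsion, and A.~Newman~\cite{Newman} realized every finite abelian group on few vertices. Theorem~\ref{thm:torsion} shows that prescribed torsion is present in \emph{every} complex of large constant density. For example, $O(n^2)$ triangles force a subcomplex with $2$-torsion, although $\Omega(n^{5/2})$ are needed to force a projective plane.

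There are three steps. We first encode the matrix in the faces around a single $(d-1)$-face of a complete multipartite complex (Section~\ref{sec:minors}). We then find a chain-level copy of that complex, by an induction over links that carries auxiliary linear constraints (Section~\ref{sec:models}). Finally, a count of ranks lets us replace the chains around the distinguished $(d-1)$-face by single faces (Section~\ref{sec:roots}).

\subsection{Simplicial complexes}

All complexes are finite. For a $d$-dimensional complex $X$, we write $f_i$ for the number of $i$-faces and $X[W]$ for the subcomplex induced on a vertex set $W$. We put $[t]=\{1,\dots,t\}$.

\paragraph{Ridges and density.} A \emph{ridge} is a $(d-1)$-face. Its \emph{degree} is the number of $d$-faces containing it. The \emph{density} of $X$ is $f_d/f_{d-1}$.

\paragraph{Chains and cycles.} For a ring $R$, we denote by $C_i(X;R)$ the module of $i$-chains, and by $Z_d(X;R)$ the kernel of the boundary map $\partial$ on $d$-chains. The coefficient of a face $f$ in a chain $z$ is $z(f)$. A set of $d$-faces is identified with the complex it generates.

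\paragraph{Hypertrees and fillings.} Over a field $\F$, a set of $d$-faces is a \emph{forest} if it supports no nonzero cycle. The forests are the independent sets of the \emph{simplicial matroid} $M_\F(X)$. A \emph{hypertree of $X$} is a maximal forest. Given a hypertree $T$ and a $d$-face $\sigma\notin T$, the \emph{filling} $\Fill(\sigma,T)$ is the unique chain on $T$ with boundary $\partial\sigma$. The \emph{fundamental cycle} of $\sigma$ is $\sigma-\Fill(\sigma,T)$.

\paragraph{Partite complexes.} A complex is \emph{partite} if its vertices are divided into parts $V_1,\dots,V_{d+1}$, each meeting every face at most once. We orient its faces in the order of the parts. A ridge that misses $V_i$ then has coefficient $(-1)^{i-1}$ in the boundary of every $d$-face containing it.

\subsection{Preliminaries}

\paragraph{Coefficients.} Throughout, $R$ is a field or a ring $\Z/m$ with $m\geq2$, and $\ell$ is the length of $R$ as a module over itself. Thus $\ell=1$ for a field, and $\ell$ is the number of prime factors of $m$, with multiplicity, for $\Z/m$. The module $R^N$ has length $\ell N$.

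\paragraph{Matrices and minors.} An integer matrix has \emph{size at most $s$} if it has at most $s$ rows, at most $s$ columns, and entries of absolute value at most $2^s$. Its column matroid over $\F$ is $M_\F(A)$, and it is determined by $\ker_\F A$. Contracting a set of columns projects the kernel onto the remaining coordinates; see~\cite{Oxley}.

\paragraph{Sampling.} An \emph{$\varepsilon$-random} set contains each vertex independently with probability $\varepsilon$. The next claim is a vertex version of the sampling argument of Karger, Klein and Tarjan~\cite{KKT}.

\begin{claim}\label{cl:sample}
Let $H$ be a family of $r$-sets and let $\lambda:R^H\to R^J$ be linear. Call $f\in H$ \emph{free over} a vertex set $O$ if $\lambda(f)$ is not in the span of $\{\lambda(g): g\in H,\ g\subseteq O\cup f,\ g\ne f\}$. If $O$ is $\varepsilon$-random, the expected number of sets free over $O$ is at most $\varepsilon^{-r}\ell|J|$.
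\end{claim}
\begin{proof}
Consider the free sets contained in $O$. Adding their images one at a time gives a strictly increasing chain of submodules, so there are at most $\ell|J|$ of them. Whether $f$ is free depends only on $O\setminus f$. It is therefore independent of the event $f\subseteq O$, which has probability $\varepsilon^r$.
\end{proof}

\section{The minors of a dense complex}\label{sec:minors}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $c$ with the following property. Let $A$ be an integer matrix of size at most $s$ with $h$ columns, and let $X$ be a $d$-complex of density at least $(2\ell s)^c$. Then there are a set $Y$ of $d$-faces of $X$ and distinct, suitably oriented faces $g_1,\dots,g_h\in Y$ such that
\[
\{(z(g_1),\dots,z(g_h)) : z\in Z_d(Y;R)\}=\ker_R A .
\]
In particular, if the density is at least $(2s)^c$, then $M_\F(A)$ is a minor of $M_\F(X)$ for every field $\F$.
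\end{theorem}

We derive it from a statement about one family of complexes. Let $B_t$ be the complete partite $d$-complex with vertices $(i,a)$, where $i\in[d+1]$ and $0\le a\le t$. Its $d$-faces are identified with the vectors $T\in\{0,\dots,t\}^{d+1}$, and $T\setminus i$ is the ridge of $T$ that misses part $i$. The faces
\[
T_a=(0,\dots,0,a),\qquad a\in[t],
\]
share a ridge. We call them the \emph{pages} of $B_t$.

Suppose that pairwise disjoint sets $W_x$ of vertices of $X$ are indexed by the vertices of $B_t$. For a face $\sigma$ of $B_t$, put $W_\sigma=\bigcup_{x\in\sigma}W_x$. Sending $W_x$ to $x$ defines a simplicial map $\pi$ from $\bigcup_\sigma X[W_\sigma]$ to $B_t$. The induced chain map $\pi_*$ sends a face to zero unless $\pi$ is injective on it.

\begin{definition}\label{def:model}
A \emph{model} of $B_t$ in $X$ consists of such sets $W_x$ together with linear maps $\psi:C_i(B_t;R)\to C_i(X;R)$, for $i=d-1,d$, such that
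\begin{itemize}
\item $\partial\psi=\psi\partial$ on $d$-chains;
\item $\psi(\sigma)$ is supported on $X[W_\sigma]$ for every ridge or $d$-face $\sigma$;
\item $\pi_*\psi(T)=T$ for every $d$-face $T$.
\end{itemize}
The model is \emph{rooted} if, for each $a\in[t]$, exactly one face $g_a$ in the support of $\psi(T_a)$ is mapped by $\pi$ onto $T_a$.
\end{definition}

An unrooted model is a variant of the top two degrees of a homological minor in the sense of~\cite{Wagner}.

\begin{theorem}\label{thm:model}
For every $d\ge 2$ there is a constant $c'$ such that, for all $t\geq1$, every $d$-complex of density at least $(2\ell t)^{c'}$ contains a rooted model of $B_t$.
\end{theorem}

The proof occupies Sections~\ref{sec:models} and~\ref{sec:roots}. The pages are enough to carry any matrix, as we show next. This is the only step that needs $d\ge2$.

\begin{lemma}\label{lem:encode}
Let $A$ be an integer matrix of size at most $s$ with $h$ columns. For some $t=O(s^4)$, there is a subcomplex $L\subseteq B_t$ containing $T_1,\dots,T_h$ such that $H_{d-1}(L;\Z)\cong\coker A$ and, for every $R$,
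\[
\{(z(T_1),\dots,z(T_h)) : z\in Z_d(L;R)\}=\ker_R A .
\]
\end{lemma}
\begin{proof}
We first remove the large entries by repeated doubling, as in~\cite{Newman}. For each variable $x_j=x_{j,0}$ of the system $Ax=0$ and each $0\le b<s$, introduce variables $x'_{j,b}$ and $x_{j,b+1}$ with the equations
\[
x'_{j,b}=x_{j,b},\qquad x_{j,b+1}=x_{j,b}+x'_{j,b}.
\]
They force $x_{j,b}=2^bx_j$. Write each term $A_{ij}x_j$ as a signed sum of distinct variables $x_{j,b}$. The new system has a matrix $A'$ with entries $0,\pm1$ and $O(s^2)$ rows and columns. The new equations are unitriangular in the new variables. Hence $\ker_RA'$ projects onto $\ker_RA$, and $\coker A'\cong\coker A$. Let $k$ be the number of rows of $A'$, and list the $h$ original columns first.

Suppose that $d=2$. Let $\Gamma$ be the complete bipartite graph on $p_0,\dots,p_{2k+1}$ and $q_0,\dots,q_{2k+1}$, with edges oriented from $p$ to $q$. The edges at $p_0$ or $q_0$ form a spanning tree. Thus the $4$-cycles $Q_{ij}=p_iq_jp_0q_0$ with $i,j\ge1$ form a basis of the cycle space, and the coordinate of a cycle on $Q_{ij}$ is its coefficient on $p_iq_j$. Call $Q_{11},\dots,Q_{kk}$ \emph{active}.

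For each column $\beta$ of $A'$, there is a simple cycle $\Gamma_\beta$ that has coefficient $1$ on $p_0q_0$ and coefficient $\beta_i$ on $p_iq_i$ for $i\in[k]$. Indeed, take $p_0q_0$ and the edges $p_iq_i$ with $\beta_i\neq0$, directed as required, and arrange them cyclically. Join consecutive edges by paths of length two or three, each using the vertices of its own index greater than $k$.

Let $L$ consist of $\Gamma$, a cone over each $\Gamma_\beta$, and a cone over each inactive $Q_{ij}$. All the apices are distinct. They form the third part, and the apex of the $j$-th column is labelled $j$. The vertices $p_0,q_0$ are labelled $0$, so $L\subseteq B_t$ for some $t=O(s^4)$, and $T_j$ lies in the cone of the $j$-th column.

A $2$-cycle of $L$ is a linear combination of the cones for which the same combination of their bases vanishes. The inactive cones can cancel any inactive coordinate. So the possible coefficient vectors on the cones over the $\Gamma_\beta$ are exactly the vectors of $\ker_RA'$. The coefficient of the $j$-th cone is the coefficient of $T_j$. For the same reason, $H_1(L;\Z)\cong\coker A'$.

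For $d>2$, join this complex with $d-2$ two-point sets $\{0,1\}$, which serve as the first $d-2$ parts. Each join shifts homology by one degree, and takes the top cycles $z$ bijectively to the top cycles $([0]-[1])*z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L\subseteq B_t$ from Lemma~\ref{lem:encode} and a rooted model from Theorem~\ref{thm:model}. Let $Y$ be the union of the supports of $\psi(T)$ over the $d$-faces $T$ of $L$. Then $\psi$ takes cycles of $L$ to cycles of $Y$, and $\pi_*$ takes cycles of $Y$ to cycles of $L$. Since $\pi_*\psi$ is the identity, $\pi_*Z_d(Y;R)=Z_d(L;R)$.

Every face in $\supp\psi(T)$ is mapped into $T$. So, for $a\in[h]$, the root $g_a$ is the only face of $Y$ mapped onto $T_a$. Orient it so that $\pi_*g_a=T_a$. Then $z(g_a)=(\pi_*z)(T_a)$ for every chain $z$ on $Y$, and Lemma~\ref{lem:encode} gives the required equality. Over a field, delete the faces outside $Y$ and contract $Y\setminus\{g_1,\dots,g_h\}$ to obtain $M_\F(A)$.
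\end{proof}

\begin{corollary}
Let $d\ge2$, and let $\mathcal M$ be a minor-closed class of matroids that omits some matroid representable over the prime field of $\F$. Then the $d$-complexes $X$ with $M_\F(X)\in\mathcal M$ have bounded density.
\end{corollary}

For example, regular matroids omit $U_{2,4}$, which is representable over $\Q$. So complexes with a totally unimodular top boundary matrix have $f_d=O(f_{d-1})$. These are the complexes for which Dey, Hirani and Krishnamoorthy~\cite{DHK} find optimal homologous chains by linear programming.

\section{Models of complete partite complexes}\label{sec:models}

The idea is easiest to see in a dense graph. Choose small disjoint random vertex sets $O_1,\dots,O_t$. By Claim~\ref{cl:sample}, a typical edge $vu$ lies on a cycle whose other vertices are in $O_a$. So $u$ is joined, through $O_a$, to a neighbour of $v$ in $O_a$. These neighbours are few compared with the degree of $v$. Linear algebra therefore gives many disjoint affine combinations of vertices $u$ whose endpoints in each $O_a$ agree. This produces a model of a complete bipartite graph.

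In higher dimensions, the agreement of endpoints becomes a system of linear constraints on the link of $v$. We therefore prove a statement that allows arbitrary constraints of a local kind.

Let $H$ be an $r$-partite $r$-uniform hypergraph with parts $V_1,\dots,V_r$, where $r\geq0$. A \emph{constraint system} on $H$ consists of a finite set $J$ of constraints and a linear map $\lambda:R^H\to R^J$. Each $j\in J$ has a \emph{location} $\loc(j)$, which is a set of fewer than $r$ vertices, at most one from each part. We require two properties.
\begin{itemize}
\item \emph{Locality:} $\lambda(f)_j=0$ unless $\loc(j)\subseteq f$.
\item \emph{Incidence:} for every $(r-1)$-subset $\rho$ of an edge, some $j$ with $\loc(j)=\rho$ has $\lambda(f)_j=1$ for all edges $f\supseteq\rho$.
\end{itemize}
A vector of $R^J$ is \emph{located in} $W$ if it is supported on constraints $j$ with $\loc(j)\subseteq W$.

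We use the notation $T\setminus i$ and $W_T$ for $T\in\{0,\dots,t\}^r$ as before, and write $T(i)$ for the $i$-th coordinate. An edge is \emph{rainbow for $T$} if it meets each of the $r$ sets $W_{i,T(i)}$. Define
\[
\gamma_0=1,\qquad \gamma_r=4t\ell\,(8rt\gamma_{r-1})^r .
\]
For fixed $r$, this is a polynomial in $t$ and $\ell$.

\begin{theorem}\label{thm:join}
Suppose that $|H|>\gamma_r|J|$. Then there are pairwise disjoint vertex sets $W_{i,a}$, for $i\in[r]$ and $0\le a\le t$, with $W_{i,0}=\{v_i\}\subseteq V_i$. There are also chains $z_T\in R^H$, one for each $T$, and vectors $\mu_S\in R^J$, one for each $S$ of the form $T\setminus i$, with the following properties.
\begin{enumerate}
\item[(a)] The edges of $\supp z_T$ lie in $W_T$, the vector $\mu_S$ is located in $W_S$, and $\lambda(z_T)=\sum_{i=1}^r\mu_{T\setminus i}$.
\item[(b)] Every edge of $\supp z_T$ that is rainbow for $T$ has its $V_i$-vertex in $W_{i,T(i)}$ for all $i$. The coefficients of these edges in $z_T$ sum to $1$.
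\item[(c)] If $T(1)=\dots=T(r-1)=0$, then every edge of $\supp z_T$ contains $v_1,\dots,v_{r-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=0$ we have $H=\{\emptyset\}$ and $J=\emptyset$, and we give the empty edge coefficient $1$. Let $r\geq1$.

\paragraph{Choosing a link.} Put $\varepsilon=1/(8rt\gamma_{r-1})$, so that $\gamma_r=4t\ell\varepsilon^{-r}$. Independently for each vertex, place it in $O_a$ with probability $\varepsilon$ for each $a\in[t]$, and in none of these sets otherwise. Let $O=\bigcup_aO_a$. An edge is \emph{good} if it avoids $O$ and is not free over any $O_a$. For $v\in V_1\setminus O$, define
\begin{align*}
H_v&=\{e : \{v\}\cup e\text{ is a good edge}\},\\
J_v&=\{j\in J : v\in\loc(j),\ \loc(j)\cap O=\emptyset\},\\
N_v&=\{e' : \{v\}\cup e'\in H,\ e'\cap O\ne\emptyset\},
\end{align*}
where $e$ and $e'$ range over $(r-1)$-sets. In expectation, at most $rt\varepsilon|H|$ edges meet $O$. By Claim~\ref{cl:sample}, the expectation of $\sum_v\big(|H_v|-\gamma_{r-1}(|J_v|+|N_v|)\big)$ is therefore at least
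\[
|H|-(1+\gamma_{r-1})\,rt\varepsilon|H|-t\ell\varepsilon^{-r}|J|-\gamma_{r-1}|J|.
\]
Each of the three subtracted terms is at most $|H|/4$. So we may fix $O_1,\dots,O_t$ and $v$ with
\begin{equation}\label{eq:link}
|H_v|>\gamma_{r-1}(|J_v|+|N_v|).
\end{equation}

\paragraph{Constraints on the link.} Write $v*y$ for the chain obtained by adding $v$ to each set in a chain $y$. Let $e\in H_v$ and $a\in[t]$. Since $v*e$ is not free over $O_a$, we can write
\begin{equation}\label{eq:split}
\lambda(v*e)=\lambda(h_a(e))+\lambda(v*y_a(e)).
\end{equation}
Here $h_a(e)$ is a chain of edges inside $O_a\cup e$. The chain $y_a(e)$ consists of sets $e'\ne e$ inside $O_a\cup e$ with $v*e'\in H$. Each such $e'$ meets $O_a$, so $y_a(e)\in R^{N_v}$.

Regard $H_v$ as an $(r-1)$-partite hypergraph with parts $V_2\setminus O,\dots,V_r\setminus O$. Give it the constraints $J_v\sqcup N_v$. Locate $j\in J_v$ at $\loc(j)\setminus\{v\}$, and locate $e'\in N_v$ at $e'\setminus O$. Both kinds of location have fewer than $r-1$ vertices. Put
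\[
\lambda'(e)=\Big(\lambda(v*e)\big|_{J_v},\ \sum_{a=1}^t y_a(e)\Big).
\]
Locality holds by construction, and incidence is inherited through $J_v$. By~\eqref{eq:link}, the induction hypothesis applies. It gives sets $W_{i,a}$ for $2\le i\le r$, chains $z'_{T'}$, and vectors $\mu'_S=(\alpha_S,\beta_S)$, where $\alpha_S\in R^{J_v}\subseteq R^J$ and $\beta_S\in R^{N_v}$.

Let $\beta_S^a$ be the restriction of $\beta_S$ to the sets $e'$ with $e'\cap O\subseteq O_a$. Let $\Pi$ be the projection of $R^J$ that sets to zero all constraints whose location contains $v$. Property (a) for the link gives
\begin{equation}\label{eq:ind}
(1-\Pi)\lambda(v*z'_{T'})=\sum_{i=2}^r\alpha_{T'\setminus i},
\qquad
\sum_e z'_{T'}(e)\,y_a(e)=\sum_{i=2}^r\beta^a_{T'\setminus i}.
\end{equation}

\paragraph{The construction.} Set $v_1=v$, $W_{1,0}=\{v\}$ and $W_{1,a}=O_a$ for $a\in[t]$. These sets are disjoint from those already chosen. For $a\in[t]$, define
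\[
z_{(0,T')}=v*z'_{T'},\qquad z_{(a,T')}=\sum_e z'_{T'}(e)\,h_a(e),
\]
and
\[
\mu_{T'}=\Pi\lambda(v*z'_{T'}),\qquad \mu_{(0,S)}=\alpha_S,\qquad \mu_{(a,S)}=-\Pi\lambda(v*\beta_S^a).
\]

The chains have the supports required by (a). The vector $\Pi\lambda(v*e')$ is located in $e'$ for any $e'$. Hence $\mu_{T'}$ is located in $W_{T'}$, and $\mu_{(a,S)}$ is located in $O_a\cup W_S$. Also $\mu_{(0,S)}$ is located in $\{v\}\cup W_S$.

The identity in (a) for $(0,T')$ is the first equation of~\eqref{eq:ind}. For $(a,T')$, apply $\Pi$ to~\eqref{eq:split}. This leaves $\lambda(h_a(e))$ unchanged, because the edges of $h_a(e)$ avoid $v$. Multiply by $z'_{T'}(e)$, sum over $e$, and use the second equation of~\eqref{eq:ind}. The result is
\[
\lambda(z_{(a,T')})=\mu_{T'}+\sum_{i=2}^r\mu_{(a,T'\setminus i)} .
\]

Property (b) is immediate for $(0,T')$. Now let $a\geq 1$ and $e\in\supp z'_{T'}$. An edge of $h_a(e)$ that is rainbow for $(a,T')$ has $r-1$ vertices outside $O_a$. It must therefore be $e\cup\{w\}$, where $w\in O_a\cap V_1$ and $e$ is rainbow for $T'$. Conversely, if $e$ is rainbow for $T'$, then every edge of $h_a(e)$ containing $e$ is rainbow for $(a,T')$. Evaluate~\eqref{eq:split} at the incidence constraint located at $e$. No set of $y_a(e)$ equals $e$, so the edges of $h_a(e)$ containing $e$ have total coefficient $1$. Thus (b) follows from (b) for the link.

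Finally, (c) is vacuous for $r=1$. For $r\ge2$ it follows from $z_{(0,T')}=v*z'_{T'}$ and (c) for the link.
\end{proof}

\section{Rooting the model}\label{sec:roots}

Theorem~\ref{thm:join} represents a page by an affine combination of faces through one ridge. To replace the combination by a single face, we need the faces through that ridge to be interchangeable.

Let $Z$ be a partite $d$-complex. Two $d$-faces $f,g$ containing a ridge $\rho$ are \emph{equivalent at $\rho$} if $\partial f-\partial g$ is the boundary of a chain of $d$-faces of $Z$ that do not contain $\rho$. Call $\rho$ \emph{split} if two of its faces are not equivalent at $\rho$.

\begin{lemma}\label{lem:split}
The number of split ridges of $Z$ is at most
\[
(2d+1)\,\ell\sum_{\rho}\int_0^1(1-x^d)^{\deg\rho}\,dx ,
\]
where the sum is over all ridges of $Z$.
\end{lemma}
\begin{proof}
Give the $N$ ridges independent uniform times in $[0,1]$. Let a $d$-face arrive with its last ridge. Let $U_\rho$ be the span of the boundaries of the faces that have arrived by the time of $\rho$, and let $U_\rho^-$ be the span just before that time. The lengths of the modules $U_\rho/U_\rho^-$ sum to at most $\ell N$.

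Call $\rho$ \emph{closing} if some face arrives with it. For a closing ridge, taking the coefficient of $\rho$ maps $U_\rho/U_\rho^-$ onto $R$, so this module has length at least $\ell$. Suppose moreover that two inequivalent faces $f,g$ both arrive with $\rho$. Then $\partial f-\partial g$ is a nonzero element of the kernel of that map, and the length is at least $\ell+1$. Comparing with the total $\ell N$, we see that the number of ridges at which this happens is at most $\ell$ times the number of non-closing ridges.

Distinct faces containing $\rho$ have no other ridge in common. So a fixed pair of them both arrive with $\rho$ with probability $1/(2d+1)$, and $\rho$ is non-closing with probability $\int_0^1(1-x^d)^{\deg\rho}dx$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Put $r=d+1$ and $\eta=1/(4rt)$. Choose an integer $D>2r\gamma_r$ such that
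\begin{equation}\label{eq:D}
t\big(1+r(2d+1)\ell/\eta\big)(\eta D)^{-1/d}\le \tfrac14 .
\end{equation}
We can take $D$ polynomial in $t$ and $\ell$. We show that density greater than $r^rD$ suffices.

\paragraph{Preparing the complex.} A random partition of the vertices into $r$ parts shows that $X$ has a partite subcomplex with more than $Df_{d-1}$ faces of dimension $d$. Repeatedly delete a ridge of degree less than $D$, together with the faces containing it. Some $d$-faces remain. We may thus assume that $X$ is partite and that each of its $N$ ridges has degree at least $D$.

Number the parts so that at least $N/r$ ridges miss $V_r$. For each such ridge choose exactly $D$ faces containing it, and let $E$ be the set of chosen faces. Then $|E|\ge DN/r$. For $f\in E$, let $\rho(f)$ be its ridge that misses $V_r$.

\paragraph{Tying faces to anchors.} Choose disjoint sets $P_1,\dots,P_t$ by placing each vertex independently in each $P_a$ with probability $\eta$. Let $P$ be their union. If a ridge $\rho$ missing $V_r$ lies in a face $\rho\cup\{w\}$ with $w\in P_a$, fix one such face and call it the \emph{anchor} $g_a(\rho)$. Call $f\in E$ \emph{tied} if it avoids $P$ and, for every $a\in[t]$, the anchor $g_a(\rho(f))$ exists and $\rho(f)$ is not split in $X[P_a\cup f]$.

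A given face meets $P$ with probability at most $rt\eta=1/4$. A given anchor fails to exist with probability at most $(1-\eta)^D\le(\eta D)^{-1/d}$.

It remains to consider split ridges. Conditioned on $\rho\subseteq P_a$, the degree of $\rho$ in $X[P_a]$ is binomial, with at least $D$ trials and success probability $\eta$. By Lemma~\ref{lem:split}, the expected number of split ridges of $X[P_a]$ is at most
\[
(2d+1)\ell N\eta^d\int_0^1(1-\eta x^d)^D\,dx\ \le\ (2d+1)\ell N\eta^d(\eta D)^{-1/d}.
\]
The set $P_a\cup f$ is distributed as $P_a$ conditioned on containing $f$. Each ridge is $\rho(f)$ for at most $D$ faces of $E$. Hence
\begin{align*}
\sum_{f\in E}\Pr\big[\rho(f)\text{ is split in }X[P_a\cup f]\big]
&\le \eta^{-r}D\,(2d+1)\ell N\eta^d(\eta D)^{-1/d}\\
&\le \frac{r(2d+1)\ell}{\eta}(\eta D)^{-1/d}|E| .
\end{align*}
By~\eqref{eq:D}, the expected number of tied faces is at least $|E|/2$. Fix a choice of $P_1,\dots,P_t$ that attains this, and let $H$ be the set of tied faces. Then $|H|>\gamma_rN$.

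\paragraph{An unrooted model.} Regard $H$ as a hypergraph on the vertices outside $P$. Let $J$ be the set of ridges avoiding $P$, each located at itself, and let $\lambda(f)$ be the indicator vector of the ridges of $f$. This is a constraint system. Identify the coordinate vector of a ridge $\rho$ missing $V_i$ with the chain $(-1)^{i-1}\rho$. Then $\lambda=\partial$.

Apply Theorem~\ref{thm:join}, and put $\psi(T)=z_T$ and $\psi(T\setminus i)=(-1)^{i-1}\mu_{T\setminus i}$. Property (a) gives the first two conditions of Definition~\ref{def:model}. Property (b) gives $\pi_*z_T=T$, since faces that are not rainbow map to zero and the rainbow faces keep their orientation. So we have a model, and its vertex sets avoid $P$.

\paragraph{Inserting the roots.} Let $\rho=\{v_1,\dots,v_d\}$ and $a\in[t]$. By (a), (b) and (c),
\[
z_{T_a}=\sum_{u\in W_{r,a}}c_u\,(\rho\cup\{u\}),\qquad \sum_u c_u=1,
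\]
and every face with $c_u\neq0$ is tied. Each of these faces is equivalent at $\rho$, within $X[P_a\cup\rho\cup\{u\}]$, to the same anchor $g_a=g_a(\rho)$. Therefore
\[
\partial z_{T_a}=\partial(g_a+k_a),
\]
where $k_a$ is a chain of faces that lie in $P_a\cup\rho\cup W_{r,a}$ and do not contain $\rho$.

For each $a\in[t]$, add $P_a$ to $W_{r,a}$ and redefine $\psi(T_a)=g_a+k_a$. The sets $W_x$ remain disjoint, all boundaries are unchanged, and the support conditions still hold. Each face of $k_a$ misses some $v_i$ with $i\le d$, and $W_{i,0}=\{v_i\}$, so that face is not mapped onto $T_a$. The face $g_a$ is mapped onto $T_a$ with its orientation. Thus $\pi_*\psi(T_a)=T_a$, and the model is rooted.
\end{proof}

\section{Hypertrees with prescribed fillings and torsion}

In a graph, the table of fundamental cycles of a spanning tree is totally unimodular. In a dense complex of higher dimension it can be made to contain anything.

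\begin{corollary}
Let $d\ge2$, let $\F$ be a field, and let $A$ be a $k\times h$ integer matrix of size at most $s$. Every $d$-complex of density at least $(4s)^c$ has a hypertree $T$ over $\F$, and oriented faces $\tau_1,\dots,\tau_k\in T$ and $\sigma_1,\dots,\sigma_h\notin T$, such that the coefficient of $\tau_i$ in $\Fill(\sigma_j,T)$ is $A_{ij}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the matrix $(I\mid A)$. Call the distinguished faces $\tau_i$ and $\sigma_j$, and let $F$ be a maximal forest among the other faces of $Y$. No nonzero kernel vector is supported on the columns of $I$, so $F\cup\{\tau_1,\dots,\tau_k\}$ is a forest. Extend it to a hypertree $T$. The kernel vector $(-Ae_j,e_j)$ shows that $\partial\sigma_j-\sum_iA_{ij}\partial\tau_i$ is the boundary of a chain on $F$.
\end{proof}

We now turn to integral homology.

\begin{theorem}\label{thm:torsion}
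For every $d\ge2$ there is a constant $c''$ with the following property. Let $G$ be a nontrivial finite abelian group, and let $X$ be a $d$-complex of density at least $(2\log_2|G|)^{c''}$. Then $X$ has a subcomplex $Y$ such that $G$ is a direct summand of $H_{d-1}(Y;\Z)$. Moreover, $X$ has a hypertree $T$ over $\Q$ such that $H_{d-1}(T;\Z)$ has a subgroup isomorphic to $G$.
\end{theorem}
\begin{proof}
Write $G=\coker A$ for a diagonal matrix $A$ of size at most $\lceil\log_2|G|\rceil$. Take $L\subseteq B_t$ from Lemma~\ref{lem:encode}. Let $m=|G|^2$ and $R=\Z/m$, so that $\ell\le2\log_2|G|$. Theorem~\ref{thm:model} gives a model of $B_t$ over $R$. Put $Y=\bigcup_{\sigma\in L}X[W_\sigma]$.

For a ridge $S$ of $B_t$, the support condition makes $\pi_*\psi(S)$ a multiple of $S$. For a $d$-face $T\supset S$ we have $\pi_*\psi(\partial T)=\partial T$, so the multiple is $1$. Thus $\pi_*\psi$ is the identity in both degrees $d$ and $d-1$. It follows that the cokernel of $\partial_d$ for $L$ over $R$ is a direct summand of the cokernel of $\partial_d$ for $Y$ over $R$.

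For any complex, the integral cokernel of $\partial_d$ is the direct sum of $H_{d-1}$ and a free group, and the cokernel over $R$ is its reduction modulo $m$. Let $\Z/p^a$ be a cyclic summand of $G$ with $a\geq1$. Then $p^{a+1}$ divides $m$. So reduction modulo $m$ neither creates nor destroys summands $\Z/p^a$. By uniqueness of the cyclic decomposition, $H_{d-1}(Y;\Z)$ has at least as many such summands as $H_{d-1}(L;\Z)\cong G$. This proves the first statement.

For a set $F$ of $d$-faces, let $\Lambda(F)\subseteq C_{d-1}(X;\Z)$ be the lattice generated by their boundaries, and let $\overline\Lambda(F)$ be the set of integral points in its rational span. The torsion subgroup of $H_{d-1}(F;\Z)$ is $\overline\Lambda(F)/\Lambda(F)$. Let $F$ be a maximal $\Q$-forest in $Y$, and extend it to a hypertree $T$ of $X$. Since $\overline\Lambda(F)=\overline\Lambda(Y)$, the torsion of $F$ maps onto the torsion of $Y$. Since $T$ is a forest, $\Lambda(T)\cap\overline\Lambda(F)=\Lambda(F)$, so the torsion of $F$ embeds in that of $T$. Every quotient of a finite abelian group is isomorphic to one of its subgroups, and the second statement follows.
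\end{proof}

\section{A remark on sharpness}

The $\binom{n-1}{d}$ faces of dimension $d$ through one vertex each have a private ridge. They support no cycle, and none of their subcomplexes has torsion in $H_{d-1}$. On the other hand, $f_{d-1}\le\binom nd$ for every complex on $n$ vertices. So $\Theta(n^d)$ is the exact order of the number of faces needed to force a given nontrivial torsion group. The same holds for a given matroid that has a circuit and is representable over the prime field.

The polynomial dependence in our theorems cannot be improved beyond its degree. The complete $d$-complex on $n$ vertices has density $(n-d)/(d+1)$ and only $\binom n{d+1}$ faces of dimension $d$. By Hadamard's inequality, its subcomplexes have torsion of order at most $(d+1)^{\binom{n-1}{d}/2}$. Thus the largest $q$ such that density $\Delta$ forces every abelian group of order at most $q$ lies between $\exp(\Delta^{\Omega_d(1)})$ and $\exp(O_d(\Delta^d))$. We have not determined the correct exponent.

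Theorem~\ref{thm:main} also depends on more than the sparsity of the boundary matrix. Take the vertex--edge incidence matrix of the $k$-dimensional cube over $\F_2$, and add one row for each direction, marking the edges in that direction. Every column has three nonzero entries, two rows share at most one column, and the ratio of columns to rows tends to infinity with $k$. The boundary matrices of dense $2$-complexes have the same properties. Yet each added row is a sum of vertex rows, so this matroid is graphic. The structure that rules out such examples is the system of nested links used in Theorem~\ref{thm:join}.

\end{document}
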